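\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{mathtools, amssymb, amsthm}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\ee{\varepsilon}
\def\BBB{\mathcal B}
\def\CCC{\mathcal C}
\def\DDD{\mathcal D}
\def\EEE{\mathcal E}
\def\OOO{\mathcal O}
\def\oc{\omega_{\mathrm c}}
\def\ox{\omega_{\mathrm x}}
\def\Ec{E_{\mathrm c}}
\DeclareMathOperator\BSC{BSC}
\DeclareMathOperator\Prob{Prob}
\DeclareMathOperator\Tail{Tail}
\DeclareMathOperator\KL{KL}
\DeclareMathOperator\poly{poly}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Robust Gray Codes with Optimal Size and Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A robust Gray code stores an integer in $n$ bits so that an increment flips one bit and the integer can still be estimated after $\BSC_p$ noise. Guruswami and Wang gave such codes at every rate below capacity, with probability $2^{-\Omega(t)} + 2^{-\Omega(n)}$ of missing by more than $t$. We show that the best possible first term is $(4p(1-p))^t$, up to a constant factor. We also determine, up to a constant factor, the largest size of a code with a prescribed second term, from the critical rate up to capacity. It is the sphere-packing bound, so the Gray property costs only $\OOO(1)$ bits. Below the critical rate we attain the random-coding and expurgated exponents. Finally, we turn any linear code with error probability $\delta$ into a Gray code with the optimal first term, using $\OOO(\log(n/\delta))$ extra bits and linear extra time.
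\end{abstract}

\section{Introduction}

Suppose that we want to publish a count $x$ that one user can change by at most one. The usual way to protect that user is to add Laplace noise. Lolck and Pagh \cite{LoP24} studied a way that needs only coin flips: write $x$ as a binary string in which an increment changes one bit, and then flip every bit independently with probability $p \in (0, 1/2)$. The result is $\ln(q/p)$-differentially private, where $q \coloneqq 1 - p$. Since $p$ settles the privacy level, two questions are left. How accurately can $x$ be read back, and how many bits does it take?

\subsection{Robust Gray codes}

A \emph{Gray code} of length $n$ and size $m$ is a map $\EEE\colon [m] \to \{0,1\}^n$ under which consecutive integers are at Hamming distance one. Let $z \in \{0,1\}^n$ be the noise of $\BSC_p$ and $|z|$ its weight. The quality of a decoder $\DDD\colon \{0,1\}^n \to [m]$ is measured by
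\[
    \Tail(t) \coloneqq \max_{x \in [m]}
    \Prob\bigl\{ |\DDD(\EEE(x) + z) - x| > t \bigr\},
    \qquad t = 0, 1, 2, \dotsc.
\]
One decoder has to serve all $t$. The code is \emph{robust} if $\Tail(t)$ is bounded by a term that decays exponentially in $t$ plus a small term that does not depend on $t$. We call the latter the \emph{floor}.

Logarithms are to base $2$, $H$ is the binary entropy, and $\KL(\omega\|p)$ is the binary divergence. The capacity is $1 - H(p)$. We will use the standard channel parameters
\[
    Z \coloneqq 2\sqrt{pq}, \qquad
    \oc \coloneqq \frac{\sqrt p}{\sqrt p + \sqrt q}, \qquad
    \ox \coloneqq \frac{Z}{1+Z} = 2\oc(1-\oc), \qquad
    \Ec \coloneqq \KL(\oc\|p).
\]
They satisfy $p < \oc < \ox < 1/2$, and $1 - H(\oc)$ is called the \emph{critical rate}. For a rate $R = 1 - H(\omega)$ with $p < \omega < 1/2$, put
\[
    E(R) \coloneqq \begin{cases}
        \KL(\omega\|p) & \text{if } \omega \leq \oc, \\
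        H(\omega) - \log(1+Z) & \text{if } \oc \leq \omega \leq \ox, \\
        \omega \log(1/Z) & \text{if } \ox \leq \omega.
    \end{cases}
\]
This is the larger of the random-coding and expurgated exponents of ordinary block codes \cite{Eli55, Gal65}.

\subsection{Previous approaches}

The earlier constructions list the codewords of an error-correcting code and walk from each to the next. Halfway through a walk the string is far from both ends, and the constructions differ in how they make up for that.

Lolck and Pagh \cite{LoP24} keep several copies of the codeword, and complement some of them so that all walks have equal length. Fathollahi and Wootters \cite{FaW24} list a linear code in reflected Gray order and keep two copies, with runs of zeros or ones to mark the intact copy. This gives half of the capacity. Con, Fathollahi, Gabrys, Wootters, and Yaakobi \cite{CFG25} reach rate $1 - H(p) - \ee$ by concatenation, in polynomial time and with floor $2^{-\Omega(n/\log n)}$. Guruswami and Wang \cite{GuW24} reach the same rate by backing up the bits that are about to change. Their theorem, the strongest that we know of, gives
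\begin{equation}                                        \label{eq:old}
    \Tail(t) < 2^{-\Omega(t)} + 2^{-\Omega(n)}
\end{equation}
in time linear in $n$ and exponential in $\poly(1/\ee)$. Their bookkeeping occupies $\Theta(\ee n)$ bits.

These works settle the limiting rate. They do not identify the best constant in either exponent of \eqref{eq:old}, nor how fast the rate can approach capacity as $n$ grows.

\subsection{New approach}

Write $d(x, x')$ for the Hamming distance between $\EEE(x)$ and $\EEE(x')$. It is at most $|x - x'|$. Call $x'$ a \emph{shortcut} of $x$ if
\[
    d(x, x') < |x - x'|,
\]
that is, if some bit is flipped twice on the way from one to the other. We treat shortcuts and non-shortcuts separately.

The non-shortcuts of $x$ form an interval around $x$, and locating $x$ among them is a change-point problem. Earlier decoders take the string nearest to the received word, for which the Bhattacharyya bound gives a tail of $\OOO(Z^t)$. We instead minimize the distance twice, once with a bias to the right and once with a bias to the left, and combine the two optimal values. This gives $\OOO(Z^{2t})$ for all $t$ at once. (See \cite{HZT20} for large deviations of change-point estimators with a prescribed confidence width.)

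The shortcuts are responsible for the floor. We walk through a random linear code in Gray order, with no copies, markers, or backups, and show that the distances from every $x$ to its shortcuts are distributed essentially as in a random code. The classical error bounds then apply.

\begin{theorem}[Main theorem]                           \label{thm:main}
Fix $p \in (0, 1/2)$.
\begin{itemize}
\item[(a)] Fix $\eta > 0$. There is $c > 0$ such that the following holds for all large $n$. Let $2^{-(\Ec - \eta) n} \leq \delta \leq 1 - \eta$, and let $r$ be the least integer with $\Prob\{|z| > r\} \leq \delta$. Then there are an injective Gray code of length $n$ and a decoder with
\[
    m \geq c \cdot 2^n \Big/ \binom nr
    \qquad\text{and}\qquad
    \Tail(t) \leq 2 Z^{2t+1} + \delta \quad\text{for all } t \geq 0.
\]
\item[(b)] Fix $R \in (0, 1 - H(p))$. For all large $n$ there are an injective Gray code of length $n$ and a decoder with
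\[
    m \geq 2^{Rn}
    \qquad\text{and}\qquad
    \Tail(t) \leq 2 Z^{2t+1} + n^{\OOO(1)} 2^{-E(R) n}
    \quad\text{for all } t \geq 0.
\]
\end{itemize}
\end{theorem}

Neither the size in (a) nor the term $Z^{2t} = (4pq)^t$ can be improved by more than a constant factor.

\begin{theorem}[Converse]                           \label{thm:converse}
Fix $p \in (0, 1/2)$.
\begin{itemize}
\item[(a)] Fix $\eta, K > 0$ and $a \in (0,1)$. Let $n$ be large, and let $\delta$ and $r$ be as in Theorem~\ref{thm:main}(a). If a Gray code of length $n$ has a decoder with $\Tail(t) \leq K a^t + \delta$ for all $t \geq 0$, then $m = \OOO\bigl(2^n / \binom nr\bigr)$.
\item[(b)] There are $c, T_0 > 0$, depending only on $p$, such that every Gray code and every decoder satisfy
\[
    \frac1T \sum_{t=0}^{T-1} \frac{\Tail(t)}{Z^{2t}} \geq c
    \qquad\text{for all integers $T$ with } T_0 \leq T \leq m.
\]
\end{itemize}
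\end{theorem}

The quantity $2^n / \binom nr$ is, up to a constant factor, the sphere-packing bound on ordinary block codes with error probability $\delta$. So in this range the best robust Gray code holds as many bits as the best block code, up to $\OOO(1)$. For example, for fixed $\delta$, the Berry--Esseen theorem and Stirling's formula turn the optimal size into
\[
    \log m = (1 - H(p))\, n
    - \sqrt{npq}\, \log(q/p)\, \Phi^{-1}(1 - \delta)
    + \tfrac12 \log n + \OOO(1),
\]
where $\Phi$ is the normal distribution function. This is the expansion known for block codes \cite{PPV10}.

The exponent in Theorem~\ref{thm:main}(b) is optimal from the critical rate upward. Indeed, keeping every $(2t+1)$th string for a suitable $t = \OOO(n)$ yields a block code with the same rate and exponent, and the sphere-packing bound applies to it. Below the critical rate we do not prove optimality. A better exponent there would, by the bounds of \cite{SGB67}, require binary codes exponentially larger than the Gilbert--Varshamov bound.

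The decoder of Theorem~\ref{thm:main} is an exhaustive search. For speed we return to the backup idea of \cite{GuW24}, but update and back up one short block at a time. The underlying code then needs no special generator matrix and can be used as a black box. Time is counted in operations on $\OOO(\log n)$-bit words.

\begin{theorem}[Fast codes]                             \label{thm:fast}
Fix $p \in (0, 1/2)$. Let $\CCC$ be a binary linear code of length $n \geq 2$ and dimension $k \geq 1$ whose decoder fails over $\BSC_p$ with probability at most $\delta < 1$ on every message. Then there are an injective Gray code $\EEE$ of length $n + \OOO(\log(n/\delta))$ and a decoder $\DDD$ with
\[
    m \geq 2^k
    \qquad\text{and}\qquad
    \Tail(t) \leq 3 Z^{2t+1} + (1 + 1/n)\, \delta
    \quad\text{for all } t \geq 0.
\]
Both take $\OOO(n)$ time plus $\OOO(1)$ calls to the linear encoder and the decoder of $\CCC$.
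\end{theorem}

Here are two ways to choose $\CCC$.
\begin{itemize}
\item For every $\ee > 0$ and large $n$ there are linear codes of rate at least $1 - H(p) - \ee$ with linear-time encoding and decoding and error probability $2^{-\Omega(n)}$ \cite[Theorem~8]{GuI05}. These are the codes used in \cite{GuW24}. Take $\delta = 2^{-\gamma n}$ with $\gamma > 0$ so small that the overhead is below $\ee n$. This recovers the theorem of \cite{GuW24}, including linear time, with the optimal $3Z^{2t+1}$ in place of $2^{-\Omega(t)}$.
\item For every fixed $\alpha > 0$ and all small $\ee$ there are linear codes of length $\OOO(\ee^{-2-\alpha})$ and rate $1 - H(p) - \ee$ with quasi-linear-time encoding and decoding and vanishing error probability \cite{GRY22}. Take $\delta$ to be the larger of that probability and $1/n$. This gives Gray codes with gap $\OOO(\ee)$ to capacity, length $\OOO(\ee^{-2-\alpha})$, quasi-linear time, and $\Tail(t) \leq 3Z^{2t+1} + o(1)$. Nothing here is exponential in $1/\ee$.
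\end{itemize}

\paragraph{Organization:}
Sections~\ref{sec:main}, \ref{sec:converse}, and~\ref{sec:fast} prove Theorems~\ref{thm:main}, \ref{thm:converse}, and~\ref{thm:fast}, respectively. Implied constants depend only on the parameters that each theorem fixes.

\section{Proof of Theorem~\ref{thm:main}}               \label{sec:main}

Let $P(w) \coloneqq \binom nw p^w q^{n-w}$ be the probability that $|z| = w$. We use the standard estimates
\[
    \frac{2^{-n \KL(w/n\|p)}}{n+1} \leq P(w) \leq 2^{-n \KL(w/n\|p)},
    \qquad
    \Prob\{|z| \geq \omega n\} \leq 2^{-n \KL(\omega\|p)}
    \quad (\omega \geq p).
\]

\subsection{The building block \texorpdfstring{$\xi$}{xi}}

Let $\EEE$ be any Gray code. Define $\kappa > 0$ by $Z^\kappa = \sqrt{p/q}$. Given a received word $y$, let $d_u$ be the distance from $y$ to $\EEE(u)$. For a nonempty set $U \subseteq [m]$ of candidates, define
\begin{equation}                                        \label{eq:xi}
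    \xi(y, U) \coloneqq
    \frac12 \max_{u \in U} (u - \kappa d_u)
    + \frac12 \min_{u \in U} (u + \kappa d_u).
\end{equation}
Let $u_+$ attain the maximum and $u_-$ the minimum. Substituting each into the other term shows that $u_- \leq \xi \leq u_+$. In particular, rounding $\xi$ gives an element of $[m]$. Note also that adding one constant to all $d_u$ does not change $\xi$.

Say that $U$ is \emph{safe} for $x$ if it contains $x$ and no shortcut of $x$.

\begin{lemma}                                           \label{lem:xi}
Let $y = \EEE(x) + z$ and $s > 0$. The probability that $|\xi(y, U) - x| \geq s$ for some $U$ that is safe for $x$ is at most $2Z^{2s}$.
\end{lemma}

\begin{proof}
For those $j \geq 0$ such that $x + j \in [m]$ is not a shortcut of $x$, put
\[
    M_j \coloneqq Z^{\kappa (d_{x+j} - d_x) - j}.
\]
The steps from $x$ to $x + j$ flip distinct bits. Hence the increments of $d_{x+j}$ are independent, and equal $+1$ with probability $q$ and $-1$ with probability $p$. Since $q Z^\kappa + p Z^{-\kappa} = Z$, the sequence $M_j$ is a positive martingale with $M_0 = 1$.

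Suppose that $U$ is safe and $\xi \geq x + s$. Then $u_+ \geq \xi > x$, so $u_+ = x + j$ for one of these $j$. Using $x$ as a candidate in the minimum, we get
\[
    2(x + s) \leq 2\xi \leq (x + j - \kappa d_{x+j}) + (x + \kappa d_x),
\]
which says that $M_j \geq Z^{-2s}$. By Doob's maximal inequality, the martingale reaches that level with probability at most $Z^{2s}$. The case $\xi \leq x - s$ is the mirror image.
\end{proof}

\subsection{Encoding \texorpdfstring{$\EEE$}{E}}

Let $S_d(x)$ be the number of shortcuts $x'$ of $x$ with $d(x, x') = d$. Put $\pi_d \coloneqq \binom nd 2^{-n}$ and $\mu_d \coloneqq m \pi_d$. Among $m$ random strings, $\mu_d$ are expected at distance $d$ from a given one.

\begin{lemma}                                       \label{lem:spectrum}
Let $n$ be large and $n \leq m \leq 2^n$. There is a Gray code of length $n$ and size $m$ such that $S_d(x) \leq 24 \mu_d + n^6 \sqrt{\mu_d}$ for all $x$ and $d$.
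\end{lemma}

\begin{proof}
Let $k$ be the least integer with $n(2^k - 1) \geq 3m$. Then $n 2^k < 6m + 2n \leq 8m$, so $2^k \leq m$ and $k \leq n$.

Let $g^0, \dotsc, g^{2^k - 1} \in \{0,1\}^k$ be the reflected Gray code: the $i$th bit of $g^j$ is the sum modulo $2$ of the $i$th and $(i+1)$th lowest binary digits of $j$. These strings are distinct, and $g^{j+1} = g^j + e^{\rho_j}$, where $e^\rho$ is the $\rho$th unit vector and $\rho_j$ is the position of the lowest zero digit of $j$. The value of $\rho_j$ determines the lowest $\rho_j$ digits of $j$. Therefore
\begin{equation}                                        \label{eq:prefix}
    \text{the value of $\rho_j$ determines the first $\rho_j - 1$ bits of $g^j$.}
\end{equation}

\emph{The walk.}
Choose $A \in \{0,1\}^{k \times n}$ uniformly at random and put $c^j \coloneqq g^j A$. At time $\tau = jn + h$, where $0 \leq j \leq 2^k - 2$ and $h \in [n]$, the walk is at
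\[
    X(\tau) \coloneqq
    c^{j+1}_1 \dotsm c^{j+1}_h \,\|\, c^j_{h+1} \dotsm c^j_n,
\]
where $\|$ is concatenation. It starts at $X(0) \coloneqq c^0$. So at time $jn + h$ it flips bit $h$ if row $\rho_j$ of $A$ has a one there, and otherwise it stays put. With probability $1 - o(1)$ every row has weight at least $n/3$, and then there are at least $m$ flips. Let $\tau_x$ be the time of the $x$th flip and put $\EEE(x) \coloneqq X(\tau_x)$.

Let $\tau_x = jn + h$ and $\tau_{x'} = j'n + h'$. Write $\rho \coloneqq \rho_j$, $\rho' \coloneqq \rho_{j'}$, and $v \coloneqq g^j + g^{j'}$. The $i$th bit of $\EEE(x) + \EEE(x')$ is the inner product of the $i$th column of $A$ with
\begin{equation}                                        \label{eq:label}
    v + [i \leq h]\, e^\rho + [i \leq h']\, e^{\rho'},
\end{equation}
where the brackets are indicators. This vector equals $g^{j + [i \leq h]} + g^{j' + [i \leq h']}$. The two superscripts count how often the walk has visited position $i$ by times $\tau_x$ and $\tau_{x'}$. If $x'$ is a shortcut of $x$, then $|\tau_x - \tau_{x'}| > n$, so every position is visited in between. Hence, for a shortcut, \eqref{eq:label} is nonzero for every $i$.

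\emph{Cells.}
There are too many $x$ for a union bound, so we sort the differences into polynomially many groups. Put $\sigma(\rho') \coloneqq \min(\rho' - 1, \lceil \log k \rceil)$. A \emph{cell} is a choice of $\rho, \rho' \in [k]$, of $h, h' \in [n]$, and of a prefix of $\sigma(\rho')$ bits. Its \emph{members} are the $v \in \{0,1\}^k$ with that prefix for which \eqref{eq:label} is nonzero for every $i$. There are at most $2n^5$ cells, and neither the cells nor their members depend on $A$.

For a member $v$, let $f(v) \in \{0,1\}^n$ list the $n$ inner products above. The columns of $A$ are independent, and two distinct nonzero binary vectors are linearly independent. So within a cell the strings $f(v)$ are uniform and pairwise independent. The number of members with $|f(v)| = d$ thus has mean at most $2^{k - \sigma(\rho')} \pi_d \leq \mu_d$, and its variance is at most its mean. By Chebyshev's inequality this number is at most
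\begin{equation}                                        \label{eq:cell}
    2^{k - \sigma(\rho')} \pi_d + n^4 \sqrt{\mu_d}
\end{equation}
except with probability $n^{-8}$. We can therefore fix an $A$ whose rows have weight at least $n/3$ and for which the bound \eqref{eq:cell} holds for all cells and all $d$.

\emph{Counting.}
Fix $x$, and consider its shortcuts $x'$ with given $\rho'$ and $h'$. They have distinct $v$, and by \eqref{eq:prefix} these $v$ share their first $\sigma(\rho')$ bits. So they are members of a single cell. We sum \eqref{eq:cell} over $\rho'$ and $h'$. Since $\sum_{\rho'} 2^{-\sigma(\rho')} \leq 2 + k 2^{-\lceil \log k \rceil} \leq 3$, the result is
\[
    S_d(x) \leq 3n 2^k \pi_d + kn \cdot n^4 \sqrt{\mu_d}
    \leq 24 \mu_d + n^6 \sqrt{\mu_d}. \qedhere
\]
\end{proof}

If $\mu_d < n^{-13}$, the bound of the lemma is less than $1$, and so $S_d(x) = 0$. Together with $n^6 \sqrt{\mu_d} \leq \mu_d + n^{12}$, this gives, for all $d$,
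\begin{equation}                                        \label{eq:S}
    S_d(x) \leq 25 \mu_d + n^{12}
    \qquad\text{and}\qquad
    S_d(x) \leq n^{26} \mu_d.
\end{equation}
Suppose moreover that $\mu_r \leq 2$ for some $r \leq (1/2 - \Omega(1)) n$. The ratio $\mu_{d-1}/\mu_d = d/(n-d+1)$ is at most $1 - \Omega(1)$ for $d \leq r$. Hence
\begin{equation}                                        \label{eq:GV}
    S_d(x) = 0 \qquad\text{for all } d < r - \OOO(\log n).
\end{equation}
Below we always have $r = \Omega(n)$, so $\EEE$ is injective. In older terms, \eqref{eq:GV} says that $\EEE$ is a difference-preserving code \cite{PrN74} of Gilbert--Varshamov rate. The walk can also be viewed as a sliding window, which makes it a relative of robust positioning sequences \cite{BeK16}.

\subsection{Decoding \texorpdfstring{$\DDD$}{D}}

Given $y$, the decoder keeps the integers that beat all of their own shortcuts:
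\[
    U(y) \coloneqq \{ u \in [m] :
    d_u < d_{u'} \text{ for every shortcut $u'$ of $u$} \}.
\]
It outputs an integer nearest to $\xi(y, U(y))$, or $1$ if $U(y)$ is empty.

Being a shortcut is a symmetric relation, so no element of $U(y)$ is a shortcut of another. Thus $U(y)$ is safe for $x$ as soon as it contains $x$. If the output then misses $x$ by more than the integer $t$, we have $|\xi - x| \geq t + 1/2$. By Lemma~\ref{lem:xi},
\[
    \Tail(t) \leq 2Z^{2t+1} + \max_x F(x),
    \qquad\text{where }
    F(x) \coloneqq \Prob\{ x \notin U(\EEE(x) + z) \}.
\]

\subsection{Tail estimation}

It remains to bound $F(x)$, which we do as in the classical analysis of random codes \cite{Eli55}. Choose a cutoff $w_0$. For a string $v$ of weight $d$, let $\psi_d \coloneqq \Prob\{ |z + v| \leq |z| \leq w_0 \}$. This event needs at least $d/2$ errors on the support of $v$, so $\psi_d \leq Z^d$. A union bound over the shortcuts gives
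\begin{equation}                                        \label{eq:union}
    F(x) \leq \Prob\{|z| > w_0\} + \sum_d S_d(x) \psi_d.
\end{equation}
Let $V(w) \coloneqq \sum_{i \leq w} \binom ni$. Averaging over a uniform $v$ shows that
\begin{equation}                                        \label{eq:average}
    \sum_d \mu_d \psi_d = m 2^{-n} \sum_{w \leq w_0} P(w) V(w).
\end{equation}

\paragraph{Part (a).}
There is $\eta' > 0$ such that
\begin{equation}                                        \label{eq:range}
    pn - \OOO(\sqrt n) \leq r \leq (\oc - \eta') n.
\end{equation}
The left inequality follows from $\Prob\{|z| \leq r\} \geq \eta$ and Chebyshev's inequality. For the right one, choose $\eta'$ so that $\oc - \eta' > p$ and $\KL(\oc - \eta' \| p) \geq \Ec - \eta$.

Apply Lemma~\ref{lem:spectrum} with $m \coloneqq \lceil c 2^n / \binom nr \rceil$ for a small constant $c \leq 1$. This $m$ is exponentially large, and $\mu_r \leq 2c$. Take $w_0 \coloneqq r + 1$. By \eqref{eq:S}--\eqref{eq:average},
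\begin{equation}                                        \label{eq:three}
    F(x) \leq \Prob\{|z| > r + 1\}
    + 25 m 2^{-n} \sum_{w \leq r+1} P(w) V(w)
    + n^{\OOO(1)} Z^r.
\end{equation}
We claim that each of the last two terms is at most $P(r+1)/2$. It then follows that $F(x) \leq \Prob\{|z| > r\} \leq \delta$, as required.

In the middle term we have $V(w) = \OOO\bigl(\binom nw\bigr)$. Going from $w$ to $w + 1$ multiplies $P(w) \binom nw$ by $\bigl(\frac{n-w}{w+1}\bigr)^2 \frac pq$. This factor is at least $1 + \Omega(1)$ for $w \leq r$, by \eqref{eq:range} and the identity $\bigl(\frac{1 - \oc}{\oc}\bigr)^2 = \frac qp$. So the sum is of the order of its last summand, and the middle term is $\OOO(\mu_r P(r+1))$. A small enough $c$ makes it at most $P(r+1)/2$.

For the last term we show that
\begin{equation}                                        \label{eq:margin}
    \KL(\omega\|p) < \omega \log(1/Z)
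    \qquad\text{for } p \leq \omega \leq \oc.
\end{equation}
By convexity it suffices to check the endpoints, and $\omega = p$ is clear. Substituting the value of $\oc$ gives $\KL(\oc\|p) = H(\oc) - \log(1 + Z)$. The strictly concave function $H(\omega) + \omega \log Z$ attains its maximum $\log(1 + Z)$ only at $\ox$, and $\ox \neq \oc$. This proves \eqref{eq:margin}. By continuity it holds with a fixed margin on a neighborhood of $[p, \oc]$. Hence $Z^r \leq 2^{-\Omega(n)} P(r+1)$, and the claim follows.

\paragraph{Part (b).}
Write $R = 1 - H(\omega)$ and apply Lemma~\ref{lem:spectrum} with $m \coloneqq \lceil 2^{Rn} \rceil$. Then $m 2^{-n} \leq 2 \cdot 2^{-nH(\omega)}$, so $\mu_d \leq 2$ for $d \leq \omega n$, and \eqref{eq:GV} holds with $r = \lfloor \omega n \rfloor$. We use $S_d(x) \leq n^{26} \mu_d$ in \eqref{eq:union}.

Case 1: $\omega \leq \oc$. Take $w_0 \coloneqq \omega n$. The function $H(u) - \KL(u\|p)$ has derivative $\log \frac{(1-u)^2 p}{u^2 q}$, so it increases on $[0, \oc]$. Thus $P(w) V(w) \leq 2^{n (H(\omega) - \KL(\omega\|p))}$ for $w \leq w_0$. By \eqref{eq:average}, $F(x) \leq n^{\OOO(1)} 2^{-n \KL(\omega\|p)}$.

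Case 2: $\oc \leq \omega \leq \ox$. Take $w_0 \coloneqq n$. Then
\[
    F(x) \leq n^{26} \sum_d \mu_d Z^d
    = n^{26} m 2^{-n} (1 + Z)^n \leq 2 n^{26} 2^{-E(R) n}.
\]

Case 3: $\ox \leq \omega$. Take $w_0 \coloneqq n$. By \eqref{eq:GV}, the distances $d \leq \omega n$ contribute at most $n^{\OOO(1)} Z^{\omega n}$. For $d > \omega n$ we have $\mu_d Z^d \leq 2 Z^{\omega n}$, because $H(u) + u \log Z$ decreases beyond $\ox$. So $F(x) \leq n^{\OOO(1)} Z^{\omega n}$.

In all three cases $F(x) \leq n^{\OOO(1)} 2^{-E(R) n}$, and Theorem~\ref{thm:main} is proved.

\section{Proof of Theorem~\ref{thm:converse}}       \label{sec:converse}

Let $W_x(y)$ be the probability of receiving $y$ when $\EEE(x)$ is sent.

\subsection{Size estimation}

Keeping every $(2t+1)$th string and quoting the sphere-packing bound would lose a factor of $t$, and $t$ has to grow with $n$. To avoid this loss we show that the Hamming spheres around nearby strings overlap little on average.

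Put $s \coloneqq r - 1$, so that $\delta < \Prob\{|z| > s\}$. By \eqref{eq:range}, $\binom ns = \Theta\bigl(\binom nr\bigr)$, so we may assume that $m \binom ns \geq 2^n$. Draw $x$ uniformly from $[m]$, and put
\[
    \Delta \coloneqq |\DDD(\EEE(x) + z) - x|,
    \qquad
    G(t) \coloneqq \Prob\{ \Delta \leq t,\ |z| \geq s \}.
\]
We have $\Prob\{\Delta > t\} = \Prob\{\Delta > t,\ |z| < s\} + \Prob\{|z| \geq s\} - G(t)$. So the hypothesis implies
\begin{equation}                                        \label{eq:G}
    \Prob\{ \Delta > t,\ |z| < s \} + P(s) \leq K a^t + G(t).
\end{equation}
At most $2t + 1$ integers lie within $t$ of any $\DDD(y)$. Hence
\[
    G(t) \leq (2t+1)\, 2^n p^s q^{n-s} / m \leq (2t+1) P(s),
\]
and \eqref{eq:G} yields
\begin{equation}                                        \label{eq:light}
    \Prob\{ \Delta > t,\ |z| < s \} \leq K a^t + 2t P(s).
\end{equation}

Let $T$ be the least positive integer with $K a^T \leq P(s)/2$. Then $G(T) \geq P(s)/2$ by \eqref{eq:G}. Put $L \coloneqq \max(\sqrt n, s - pn)$. Since $P(s) = o(1)$ and $\KL(\omega\|p) = \OOO((\omega - p)^2)$, we get from \eqref{eq:range} that
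\begin{equation}                                        \label{eq:T}
    T = \OOO\bigl(\log(1/P(s))\bigr)
    = \OOO\bigl(\log n + (s - pn)^2/n\bigr) = \OOO(L).
\end{equation}

\paragraph{Nearby strings move apart.}
Put $\zeta \coloneqq 2\sqrt{\oc(1 - \oc)} < 1$. We claim that
\begin{equation}                                        \label{eq:Lambda}
    \Lambda \coloneqq \frac1m
    \sum_{\substack{x, x' \in [m] \\ |x - x'| \leq 2T}}
    \zeta^{d(x, x')} = \OOO(1).
\end{equation}
Fix $j \geq 1$ and let $t \coloneqq \lfloor (j-1)/2 \rfloor$. Suppose that $d \coloneqq d(x, x+j) \leq L$. Consider the words $y$ that agree with $\EEE(x)$ in the $d$ places where $\EEE(x + j)$ does not, and that disagree with it in fewer than $s - L$ other places. Each such $y$ is at distance less than $s$ from both strings, and $W_x(y) \geq W_{x+j}(y)$. Their total mass under $W_{x+j}$ is at least $p^d \Prob\{|z| < s - L\}$. This is $\Omega(p^d)$ by the central limit theorem, because $s - L \geq pn - \OOO(\sqrt n)$. No $\DDD(y)$ is within $t$ of both $x$ and $x + j$. Summing over $x$ and using \eqref{eq:light}, we obtain
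\[
    \frac1m \sum_{x \,:\, d(x, x+j) \leq L} p^{d(x, x+j)}
    = \OOO\bigl( a^{j/2} + j P(s) \bigr).
\]
Choose a constant $\gamma \in (0, 1]$ with $p^\gamma \geq \zeta$. Jensen's inequality for $u \mapsto u^\gamma$ gives
\[
    \Lambda \leq 1 + 2 \sum_{j=1}^{2T}
    \Bigl( \OOO\bigl( a^{j/2} + j P(s) \bigr)^\gamma + \zeta^L \Bigr)
    = \OOO\bigl( 1 + T^2 P(s)^\gamma + T \zeta^L \bigr).
\]
This is $\OOO(1)$ by \eqref{eq:T}, which proves \eqref{eq:Lambda}.

\paragraph{Packing the spheres.}
For $s \leq w \leq \oc n$, let $N_w(y)$ count the $x$ such that $|\DDD(y) - x| \leq T$ and $\EEE(x)$ is at distance exactly $w$ from $y$.

Take a uniform word at distance $w$ from $\EEE(x)$. It is also at distance $w$ from $\EEE(x')$ only if half of the $d(x, x')$ differing bits were flipped. The Chernoff bound is valid for sampling without replacement \cite[Theorems 1 and~4]{Hoe63}, so this has probability at most $\zeta^{d(x, x')}$. Therefore $\sum_y N_w(y)^2 \leq m \Lambda \binom nw$. By the Cauchy--Schwarz inequality,
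\[
    \Prob\{ \Delta \leq T,\ |z| = w \}
    = \frac{p^w q^{n-w}}{m} \sum_y N_w(y)
    \leq p^w q^{n-w} \sqrt{ \frac{2^n \Lambda}{m} \binom nw }.
\]
Going from $w$ to $w + 1$ multiplies the right side by $\frac pq \sqrt{\frac{n-w}{w+1}} \leq \sqrt{p/q} + o(1)$. So its sum over $w$ is of the order of the summand $w = s$. The weights above $\oc n$ have total probability at most $2^{-\Ec n} = o(P(s))$. Altogether,
\[
    \frac{P(s)}{2} \leq G(T)
    \leq \OOO(P(s)) \sqrt{ \frac{2^n}{m \binom ns} } + o(P(s)).
\]
Thus $m \binom ns = \OOO(2^n)$, which is part (a).

\subsection{Tail estimation}

Testing $x$ against $x + 2t + 1$ alone gives a lower bound of order $Z^{2t}/\sqrt t$. We remove the $\sqrt t$ by showing that many pairs contribute through essentially different received words.

Let $J$ be a large constant, chosen below, and let $N \coloneqq \lfloor T/(2J) \rfloor$. We use only the messages in
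\[
    I \coloneqq \{J, 2J, \dotsc, NJ\}
    \qquad\text{and}\qquad
    I' \coloneqq \{(N+1)J, \dotsc, 2NJ\}.
\]
Replacing $\DDD$ by $\hat x \coloneqq \min(\DDD, T)$ does not increase the error on these messages. Hence
\begin{equation}                                        \label{eq:loss}
    \Sigma \coloneqq \sum_{x \in I \cup I'} \sum_y
    W_x(y) Z^{-2|\hat x(y) - x|}
    \leq 2N \Bigl( 1 + \sum_{t=0}^{T-1} Z^{-2t-2} \Tail(t) \Bigr).
\end{equation}
It suffices to show that $\Sigma \geq N^2/4$.

For $u \in I$ and $u' \in I'$, put
\[
    \alpha_u(y) \coloneqq \sqrt{W_u(y)}\, Z^u,
    \qquad
    \beta_{u'}(y) \coloneqq \sqrt{W_{u'}(y)}\, Z^{-u'}.
\]
We have $|\hat x - u| + |\hat x - u'| \geq u' - u$. So for each $y$, the AM--GM inequality shows that the summands of $\Sigma$ with $x = u$ and $x = u'$ add up to at least $2 \alpha_u \beta_{u'}$. Choosing the best pair for each $y$ gives
\[
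    \Sigma \geq 2 \sum_y \max_{u \in I} \alpha_u(y)
    \max_{u' \in I'} \beta_{u'}(y).
\]
Given $y$, call $u \in I$ a \emph{record} if $\alpha_u \geq 2\alpha_v$ for all $v \in I$ with $v > u$. Call $u' \in I'$ a record if $\beta_{u'} \geq 2\beta_v$ for all $v \in I'$ with $v < u'$. On either side, the values at the records add up to at most twice the maximum. Therefore
\begin{equation}                                        \label{eq:records}
    \Sigma \geq \frac12 \sum_{u \in I} \sum_{u' \in I'} \sum_y
    \alpha_u(y) \beta_{u'}(y) \, [\text{$u$ and $u'$ are records}].
\end{equation}

Fix $u$ and $u'$. Then $\sum_y \alpha_u \beta_{u'} = Z^{d(u, u') - (u' - u)} \geq 1$. Let $Q$ be the probability distribution proportional to $\alpha_u \beta_{u'}$. Under $Q$ the bits of $y$ are independent. They are uniform where $\EEE(u)$ and $\EEE(u')$ differ, and elsewhere they equal the common bit with probability $q$. In particular, each bit agrees with $\EEE(u)$ with probability at least $1/2$, and likewise with $\EEE(u')$.

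Let $v \in I$ with $v > u$, and let $\theta > 0$. The ratio $(W_v/W_u)^{\theta/2}$ is a product of $d(u, v) \leq v - u$ independent factors $(p/q)^{\pm\theta/2}$. Each takes its smaller value with probability at least $1/2$. Hence
\[
    \mathbb E_Q \bigl[ (\alpha_v / \alpha_u)^\theta \bigr]
    \leq \lambda^{v - u},
    \qquad\text{where }
    \lambda \coloneqq Z^\theta \cosh\Bigl( \frac\theta2 \ln \frac qp \Bigr).
\]
Since $\ln \lambda = \theta \ln Z + \OOO(\theta^2)$, we can fix $\theta$ so that $\lambda < 1$. By Markov's inequality, $u$ fails to be a record with $Q$-probability at most $2^\theta \sum_{i \geq 1} \lambda^{iJ}$. We choose $J$ to make this at most $1/4$. The same computation applies to $u'$.

So each innermost sum in \eqref{eq:records} is at least $1/2$, and $\Sigma \geq N^2/4$. By \eqref{eq:loss},
\[
    \sum_{t=0}^{T-1} Z^{-2t} \Tail(t) \geq Z^2 (N/8 - 1),
\]
which is $\Omega(T)$ for large $T$. This is part (b), and Theorem~\ref{thm:converse} is proved.

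\section{Proof of Theorem~\ref{thm:fast}}               \label{sec:fast}

The construction uses the complementing trick of \cite{LoP24}, the markers of \cite{FaW24}, the stored row index of \cite{CFG25, GuW24}, and the rollback of \cite{GuW24}. We add two things. The backup is an uncoded copy of one short block, so rolling back leaves exactly $\BSC_p$ noise. And no bit is flipped twice during the period that one backup serves, so Lemma~\ref{lem:xi} applies.

\subsection{The building blocks \texorpdfstring{$\BBB$ and $\CCC$}{B and C}}

Let $\BBB$ be a code of length $\ell$ and constant positive rate, with linear-time encoding and decoding and error probability $\delta_\BBB \leq 2^{-\Omega(\ell)}$ \cite[Theorem~8]{GuI05}. Choose $\ell = \OOO(\log(n/\delta))$ so that $\BBB$ has at least $n^2$ messages and
\begin{equation}                                        \label{eq:ell}
    \delta_\BBB + 2Z^\ell \leq \delta/n.
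\end{equation}
Every received word has probability at least $p^n$ under every message. So $\delta \geq p^n$, and $\ell = \OOO(n)$.

Pad the codewords of $\CCC$ with zeros and cut them into $N \coloneqq \lceil n/\ell \rceil$ blocks of $\ell$ bits, numbered from $0$. Let $A$ be the generator matrix used by the encoder, padded likewise. With $g^j$ and $\rho_j$ as in Lemma~\ref{lem:spectrum}, put $c^j \coloneqq g^j A$. Then $c^{j+1} = c^j + e^{\rho_j} A$.

\subsection{Encoding \texorpdfstring{$\EEE$}{E}}

The walk proceeds in rounds $i = jN + b$, where $0 \leq j \leq 2^k - 2$ and $0 \leq b < N$. Let $X_i$ consist of the first $b$ blocks of $c^{j+1}$ followed by the remaining blocks of $c^j$. For $i = (2^k - 1) N$, put $X_i \coloneqq c^{2^k - 1}$. Then $X_{i+1}$ differs from $X_i$ only in block $b$. Define
\begin{align*}
    Y_i &\coloneqq (\text{sum of the blocks of } X_i) + i \cdot 1^\ell
        && (\ell \text{ bits}), \\
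    \beta_i &\coloneqq \BBB(\rho_j, b) \,\|\, (\text{block $b$ of } c^j)
        && (2\ell \text{ bits}), \\
    B_i &\coloneqq \beta_i \,\|\,
        (\beta_i + \lfloor i/2 \rfloor \cdot 1^{2\ell})
        && (4\ell \text{ bits}),
\end{align*}
with sums modulo $2$ and $\beta_{-2} = \beta_{-1} = 0^{2\ell}$.

The string consists of a main part, a checksum, two registers of $4\ell$ bits, and two markers of $\ell$ bits. The registers and the markers are numbered $0$ and $1$. The total length is $N\ell + 11\ell < n + 12\ell$. At the start of round $i$, the main part is $X_i$ and the checksum is $Y_i$. Register $i \bmod 2$ holds $B_{i-2}$ and the other holds $B_{i-1}$. Markers $0$ and $1$ are $\lceil i/2 \rceil \cdot 1^\ell$ and $\lfloor i/2 \rfloor \cdot 1^\ell$. The round has three steps, each of which flips the necessary bits from left to right.
\begin{enumerate}
\item \emph{Back up.} Change register $i \bmod 2$ from $B_{i-2}$ to $B_i$.
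\item \emph{Mark.} Complement marker $i \bmod 2$.
\item \emph{Update.} Change $X_i \| Y_i$ to $X_{i+1} \| Y_{i+1}$.
\end{enumerate}
In step~1, the two halves of the register change in complementary sets of positions. In step~3, so do block $b$ and the checksum. The steps therefore take exactly $2\ell$, $\ell$, and $\ell$ flips.

Let $\EEE(1), \EEE(2), \dotsc$ be the successive strings, beginning when step~2 of round $0$ has just ended. Their number is
\[
    m = 4\ell N (2^k - 1) - 3\ell + 1 \geq 2^k.
\]
Let $U_i \subseteq [m]$ be the set of integers whose strings occur from the start of step~2 of round $i$ to the end of step~2 of round $i + 1$, inclusive. For the last round, $U_i$ runs until $m$. So $U_i$ is an interval of at most $5\ell + 1$ integers. It has two properties.
\begin{itemize}
\item[(i)] Throughout $U_i$, register $i \bmod 2$ holds $B_i$, and the main part agrees with $X_i$ outside block $b$.
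\item[(ii)] No bit is flipped twice within $U_i$. Indeed, the four steps involved act on one marker, on the main part and the checksum, on one register, and on the other marker. So $U_i$ is safe for each of its elements.
\end{itemize}

\subsection{Decoding \texorpdfstring{$\DDD$}{D}}

Given $y$, the decoder first finds a round $i$ with $x \in U_i$, as follows.

It reads each marker by majority and lets $\sigma$ be one plus the sum of the two readings, modulo $2$. It applies the decoder of $\BBB$ to the first $\ell$ bits of register $\sigma$ and obtains a pair $(\rho, b)$. Next it rolls the main part back: it adds the first $b$ blocks of $e^\rho A$ to the first $b$ blocks, and replaces block $b$ by the second $\ell$ bits of register $\sigma$. It drops the padding and applies the decoder of $\CCC$. The resulting message is $g^j$ for some $j$, and the decoder sets $i \coloneqq jN + b$.

The output is an integer nearest to $\xi(y, U_i)$. If any value along the way is out of range, the output is $1$.

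\subsection{Complexity and tail estimation}

Fix $x$. Call $\sigma$ \emph{valid} if $x \in U_i$ for some $i \equiv \sigma \pmod 2$. There are two cases.

Case 1: a marker is partly flipped. This happens in step~2 of some round $i + 1$. Then $x \in U_i \cap U_{i+1}$, so both values of $\sigma$ are valid.

Case 2: both markers are constant. Let $i$ be the last round whose step~2 has ended. Then $x \in U_i$, and the two marker bits add up to $i + 1$ modulo $2$. Each majority is wrong with probability at most $Z^\ell$. So $\sigma$ is valid except with probability $2Z^\ell$.

Condition on the noise in the markers, and suppose that $\sigma$ is valid, with round $i = jN + b$. By (i), the decoder of $\BBB$ returns $(\rho_j, b)$ except with probability $\delta_\BBB$. Also by (i), rolling back with this pair produces $c^j$ plus noise bits taken from distinct fixed positions outside the markers. This is $\BSC_p$ noise, so the decoder of $\CCC$ fails on it with probability at most $\delta$. By \eqref{eq:ell} and (ii), the decoder finds a set $U_i$ that is safe for $x$, except with probability $(1 + 1/n)\delta$.

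The same procedure shows that $\EEE$ is injective. Without noise, and with the two decoders replaced by exact inversion, it finds from $\EEE(x)$ an interval $U_i$ containing $x$. By (ii), the strings of that interval are distinct.

Now we count time. All rounds have equal length, so converting between $x$ and the triple of $j$, $b$, and the position within the round takes $\OOO(n)$ operations of long division or multiplication by word-sized numbers. Converting between $j$ and $g^j$ takes $\OOO(n)$ as well. The string at the start of a round, and the list of flips in that round and the next, depend on $\OOO(1)$ consecutive codewords of $\CCC$ and $\OOO(1)$ codewords of $\BBB$. This bounds the cost of encoding, and of listing the flips in $U_i$.

To evaluate \eqref{eq:xi}, measure $u$ and $d_u$ relative to the first element of $U_i$. These are integers of absolute value at most $5\ell$, and one pass over the flips finds them all. We store $\kappa$ to $\log \ell + \OOO(1)$ binary places. This moves $\xi$ by at most a constant $\nu < 1/2$, which we make so small that $Z^{-2\nu} \leq 3/2$. Lemma~\ref{lem:xi} with $s = t + 1/2 - \nu$ now gives
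\[
    \Tail(t) \leq 3Z^{2t+1} + (1 + 1/n)\, \delta,
\]
and Theorem~\ref{thm:fast} is proved.

\end{document}
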